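\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=15cm,totalheight=24cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HH}{\mathbb H}
\newcommand{\DD}{\mathbb D}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title[Convex surfaces with round ends]{Convex surfaces with prescribed induced metrics and round ends in hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a surface of genus zero, with any set of ends, and let $h$ be a complete metric on $X$ of curvature $K\geq -1$ in the sense of Alexandrov. We prove that $(X,h)$ is isometric to the boundary of a convex subset of $\HH^3$ whose ideal boundary has only points and round discs as components. The corresponding statement holds for surfaces of finite genus in convex co-compact hyperbolic manifolds. The proof deduces the isometric problem from uniformization by circle domains. In this generality the realization need not be unique.
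\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

A compact subset of $\Sph^2=\partial_\infty\HH^3$ is of \emph{circle type} if each of its components is a point or a closed round disc. Its complement is then a \emph{circle domain}. A closed convex subset $C$ of $\HH^3$ is of circle type if its ideal boundary $\partial_\infty C$ is.

We equip $\partial C$ with its induced path metric. As in Alexandrov's theorem, $C$ may be two-dimensional, and $\partial C$ then means two copies of $C$ glued along the relative boundary. Curvature bounds are understood in the sense of Alexandrov, so that smooth and polyhedral metrics are both covered.

\begin{theorem}\label{thm:planar}
Let $X$ be a connected surface homeomorphic to an open subset of the sphere, and let $h$ be a complete metric of curvature $K\geq-1$ on $X$. There is a closed convex set $C\subset\HH^3$ of circle type such that $\partial C$ is isometric to $(X,h)$.
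\end{theorem}

The set of ends may be uncountable, and nothing is assumed on the geometry of $h$ near the ends.

In higher genus, $\HH^3$ is replaced by a convex co-compact manifold $N$. A convex subset of $N$ is the quotient of an invariant closed convex subset of $\HH^3$. Round discs make sense in the conformal boundary $\partial_\infty N$, and therefore so does circle type.

\begin{theorem}\label{thm:general}
Let $M$ be a compact, connected, orientable $3$-manifold with non-empty boundary, other than a solid torus, whose interior admits a convex co-compact hyperbolic metric. Let $X\subset\partial M$ be an open set such that, for each component $S$ of $\partial M$, the set $X\cap S$ is connected and $S\setminus X$ lies in the interior of a closed disc. Let $h$ be a complete metric of curvature $K\geq-1$ on $X$.

Then there are a convex co-compact structure $N$ on the interior of $M$, a convex subset $C\subset N$ of circle type, and an isometry $(X,h)\to\partial C$ which is homotopic in $M$ to the inclusion.
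\end{theorem}

Theorem \ref{thm:planar} is the case where $M$ is a ball. Every connected orientable surface of finite genus occurs as such a subset $X\cap S$ of a closed surface.

The metric $h$ defines a conformal structure, from which the shape of each end can be read.

\begin{theorem}\label{thm:type}
Let $X\subset\Sph^2$ be a circle domain, and let $h$ be a complete conformal metric of curvature $K\geq-1$ on $X$. There are a closed convex set $C\subset\HH^3$ of circle type and an isometry $(X,h)\to\partial C$ which extends continuously to a map $\overline X\to\HH^3\cup\Sph^2$. The resulting bijection between the components of $\Sph^2\setminus X$ and those of $\partial_\infty C$ sends points to points and discs to discs.
\end{theorem}

Theorems \ref{thm:planar} and \ref{thm:general} use the conformal uniformization of plane domains by circle domains, once, in Section \ref{ssc:circle}. For countably many ends this is a theorem of He and Schramm \cite{HS}. For uncountably many ends it is Koebe's conjecture, and we rely on its proof in the recent preprint \cite{OAI}. Theorem \ref{thm:type}, and the case of countably many ends, do not depend on that preprint.

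\subsection{Background and motivations}

The Weyl problem asks which metrics are induced on convex surfaces, and what must be added to the metric to single out a realization. Schlenker's survey \cite{survey} sets out a program of such questions in hyperbolic and anti-de Sitter (AdS) geometry.

Our starting point is the answer given to one of them by Chen and Schlenker \cite{CS}, following an existence result of Tamburelli. They show that a closed surface of curvature $K<-1$ has exactly one past-convex realization in a quasifuchsian AdS spacetime with given left metric. Their motivation was the hyperbolic problem, where by Mess's analogy \cite{Mess} a conformal structure at infinity takes the place of the left metric. For closed surfaces much has been settled since: see \cite{Sch26} for hyperbolic ends, \cite{PSS} for AdS spacetimes with convex boundary, and \cite{DS} for convex cores.

Another direction of the program concerns non-compact surfaces, whose convex side may meet the sphere at infinity in a large set. Alexandrov \cite{Ale45} realized every complete planar surface of curvature $K\geq-1$ as a convex surface in $\HH^3$, with no control on the ideal boundary. These realizations are very flexible: the hyperbolic plane bounds the convex hull of every closed Jordan domain. By analogy with Koebe's conjecture, one asks for a realization of circle type. This form of the Weyl problem is due to Luo and Wu \cite{LW}; see also \cite{survey}.

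The closest earlier work is \cite{LW}. It treats hyperbolic metrics, for which $C$ is the convex hull of $\partial_\infty C$, and proves that this case of Theorem \ref{thm:planar} is equivalent to Koebe's conjecture. So the use of that conjecture here cannot be avoided. Hyperbolic metrics of finite area had been treated by Rivin \cite{Riv}. When $X=\partial M$, Theorem \ref{thm:general} is due to Alexandrov \cite{Ale} for the ball, to Labourie \cite{Lab} for smooth metrics with $K>-1$, and to Slutskiy \cite{Slu} for quasifuchsian manifolds.

We borrow two ideas from \cite{LW}: measuring convex surfaces with the Euclidean metric of the Poincar\'e ball, and deriving equicontinuity from Schramm's transboundary length--area method \cite{Schramm}. What allows us to reach arbitrary metrics and topologies is the choice of approximating surfaces. We truncate the conformal factor of $h$, pass to a Schottky double, and apply the theorem of Labourie and Schlenker to a doubled $3$-manifold. By uniqueness, the holes are then spanned by totally geodesic faces orthogonal to the surface. These faces are not round, but they bound disjoint half-spaces, and this is all that the length--area method requires.

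\subsection{Outline of the paper}

Section \ref{sc:prelim} states the known results that we use. The three theorems are proved together in Section \ref{sc:proof}. In Section \ref{sc:appl} we deduce a quasifuchsian counterpart of the existence statement of \cite{CS} for non-compact surfaces, and we show that uniqueness can fail in Theorem \ref{thm:planar}. We do not address uniqueness for countably many ends.

\section{Preliminaries}\label{sc:prelim}

\subsection{Surfaces of curvature at least $-1$}\label{ssc:alex}

An oriented surface $(X,h)$ of curvature $K\geq-1$ has a complex structure with the following property, see \cite{Res,Ric}. If $g_0$ is a smooth conformal metric, with curvature $K_0$ and Laplacian $\Delta$, then $h=e^{2u}g_0$, where $u$ is locally a difference of subharmonic functions and
\begin{equation}\label{eq:super}
\mu:=K_0+e^{2u}-\Delta u
\end{equation}
is a non-negative measure whose atoms have mass less than $2\pi$. The distance of $h$ is the infimum of $\int_\gamma e^u\,ds_0$ over $g_0$-rectifiable curves $\gamma$.

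The bound on the atoms and Jensen's inequality imply that, on each compact set, $e^{2u}\in L^p$ for some $p>1$. Hence $u$ is locally the sum of a superharmonic function and a continuous function. We always use this representative, which is lower semicontinuous with values in $(-\infty,\infty]$. If $h$ is complete, its closed balls are compact.

\subsection{Circle domains}\label{ssc:circle}

\begin{theorem}[\cite{HS} for countably many ends, \cite{OAI} in general]\label{thm:koebe}
Every connected open subset of the Riemann sphere is conformally equivalent to a circle domain.
\end{theorem}

Let $(M,X,h)$ be as in Theorem \ref{thm:general}, and let $\DD$ be the unit disc.

\begin{definition}\label{df:normal}
The triple $(M,X,h)$ is \emph{normalized} if the complex structure of $X$ extends to $\partial M$, and each component $S$ of $\partial M$ has a conformal chart onto $\DD$ in which $S\setminus X$ is a compact set of circle type. We then write $E=\partial M\setminus X$.
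\end{definition}

A circle domain gives a normalized triple, with $M$ a ball, after a M\"obius transformation.

The general case reduces to the normalized one. Let $U\subset S$ be the interior of a closed disc, with $S\setminus X\subset U$. The planar Riemann surface $X\cap U$ is conformal to a plane domain, hence to a circle domain by Theorem \ref{thm:koebe}. Its end along $\partial U$ has a collar of finite modulus, so it corresponds to an isolated circle, which we take to be $\partial\DD$. Gluing $\DD$ to the rest of $S$ along this collar gives a closed Riemann surface containing $X\cap S$. It is homeomorphic to $S$ by a map which is the identity outside $U$, so the homotopy class of the inclusion of $X$ is unchanged.

\subsection{Convex subsets of hyperbolic space}\label{ssc:convex}

We use the Poincar\'e ball model. The symbols $|\cdot|$, $\diam$ and $B(\xi,t)$ denote the Euclidean norm, diameter and closed ball. The letter $A$ denotes an absolute constant which may change from line to line.

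Let $P\neq\HH^3$ be a closed convex set of dimension at least $2$. The nearest point retraction onto $P$ extends to a map
$$ r:\Sph^2\setminus\partial_\infty P\longrightarrow\partial P~, $$
which sends the endpoint of an outer normal ray to its initial point, see \cite{EM}. It is proper and onto, with contractible fibres, and it is a proper homotopy equivalence. The same holds in the quotient by a torsion-free discrete group preserving $P$.

Suppose that $0\in P$. An outer normal ray at $y\neq0$ then stays in the half-space bounded by the plane orthogonal to $[0,y]$ at $y$ and not containing $0$. This half-space has diameter at most $A(1-|y|)$. So
\begin{equation}\label{eq:retr}
|\zeta-r(\zeta)|\leq A\,(1-|r(\zeta)|)~.
\end{equation}

Alexandrov's convergence theorem \cite{Ale} states that if compact convex sets converge to a convex set of dimension at least $2$, then the induced distances on their boundaries converge uniformly. Applied to intersections with large balls, it takes the following form.

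\begin{lemma}\label{lm:alex}
Let closed convex sets $P_n$ converge to $P\neq\HH^3$ in the local Hausdorff topology, with $\dim P\geq2$. Let $(Y,y)$ be a pointed, complete, connected surface, and let $\phi_n$ be maps realizing the pointed Gromov--Hausdorff convergence of $(\partial P_n,\phi_n(y))$ to $(Y,y)$. If $\phi_n(y)$ is bounded in $\HH^3$, then a subsequence of $\phi_n$ converges locally uniformly to an isometry from $Y$ onto a component of $\partial P$. Two such sequences with values in different components of $\partial P_n$ give different components of $\partial P$.
\end{lemma}

\subsection{Hyperbolic manifolds with convex boundary}

\begin{theorem}[Labourie \cite{Lab}, Schlenker \cite{Sch06}]\label{thm:LS}
Let $W$ be a compact, connected, orientable $3$-manifold with non-empty boundary and non-abelian fundamental group, whose interior admits a convex co-compact hyperbolic metric. Every smooth metric of curvature $K>-1$ on $\partial W$ is induced by a hyperbolic metric on $W$ with smooth, strictly convex boundary. This hyperbolic metric is unique up to isotopy and depends continuously on the boundary metric.
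\end{theorem}

On a closed surface of genus at least $2$, an isometry isotopic to the identity is the identity. So uniqueness has the following consequence: \emph{an isometry of $\partial W$ which extends to a diffeomorphism of $W$ extends to an isometry of $W$.}

We also use two facts on convex co-compact structures on the interior of $M$, when $\pi_1M$ is non-abelian. First, up to isotopy they are parametrized by the conformal structure at infinity, which ranges over the Teichm\"uller space $\cT_{\partial M}$, see \cite{Mar}. Second, the retraction from $\partial_\infty N$, with its Poincar\'e metric, to the boundary of the convex core has a Lipschitz homotopy inverse. The Lipschitz constant is bounded in terms of a lower bound on the lengths of the compressible closed geodesics of the boundary of the core, and by an absolute constant if there are none \cite{BC}.

\section{Proof of the main results}\label{sc:proof}

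Throughout this section, $(M,X,h)$ is normalized. If $M$ is a ball we assume $E\neq\emptyset$, the other case being Alexandrov's theorem \cite{Ale}. We set $\Gamma=\pi_1M$, which is trivial or non-abelian. A tilde denotes the preimage in the boundary of the universal cover $\tilde M$.

Fix a smooth conformal metric $g_0$ on $\partial M$ and write $h=e^{2u}g_0$. In each component $S$ of $\partial M$, choose a point $o_S$ outside the chart of Definition \ref{df:normal}. Let $Q_n\subset X$ be the union of the closed $h$-balls of radius $n$ centred at these points. Finally, fix an increasing sequence of continuous functions $\varphi_n<u$ on $X$ which converges pointwise to $u$.

\subsection{Approximation of the metric}

We first smooth $h$ on compact sets.

\begin{lemma}\label{lm:smooth}
For each $m$ there is a smooth function $v_m$ near $Q_m$ such that, on $Q_m$, we have $\varphi_m\leq v_m\leq u+1/m$ and the curvature of $e^{2v_m}g_0$ is greater than $-1$.
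\end{lemma}

\begin{proof}
Let $G$ be the Green operator of $(\partial M,g_0)$, so that $-\Delta G\nu=\nu-\bar\nu$, where the bar denotes the average on each component. Choose a continuous function $\theta:X\to[0,1]$ with compact support, equal to $1$ near $Q_m$. Set $\nu=\theta\mu$ and $a=\theta e^{2u}$. By \eqref{eq:super}, near $Q_m$ we have
$$ u=G\nu-Ga+b~,\qquad\text{with $b$ smooth and }\Delta b=K_0-\bar\nu+\bar a~. $$
Put $\eta=1/m$, and choose $0<\delta<\eta/4$ with $\delta<(e^{\eta/2}-1)\min_{Q_m}e^{2u}$. The function $a$ is lower semicontinuous and lies in $L^p$ for some $p>1$. So there is a smooth $f\leq a$ with $|G(a-f)|<\delta$ and $\bar a-\bar f<\delta$. For $t>0$ let
$$ w_t=e^{t\Delta}G\nu-t\bar\nu-Gf+b+\eta/2~. $$
This function is smooth. Since $e^{t\Delta}\nu\geq0$, it satisfies $\Delta w_t\leq K_0+f+\delta$ and $\partial_tw_t\leq0$.

As $t$ decreases to $0$, $w_t$ increases to $u+G(a-f)+\eta/2$, which lies between $u+\eta/4$ and $u+\eta$. Moreover $f+\delta<e^{2u+\eta/2}$ on $Q_m$. By monotonicity and compactness, for small $t$ we have $w_t>\varphi_m$ and $e^{2w_t}>f+\delta$ on $Q_m$. The curvature $e^{-2w_t}(K_0-\Delta w_t)$ is then greater than $-1$, and we take $v_m=w_t$.
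\end{proof}

\begin{lemma}\label{lm:dist}
Let $u_n$ be continuous functions with $\varphi_n\leq u_n\leq u+\eps_n$ on $Q_n$, where $\eps_n\to0$. Given $y\in X$ and $R>0$, for large $n$ the ball of centre $y$ and radius $R$ for $e^{2u_n}g_0$ lies in the $h$-ball of centre $y$ and radius $R+1$. The distances of $e^{2u_n}g_0$ converge locally uniformly to the distance of $h$. The same holds on $\tilde X$.
\end{lemma}

\begin{proof}
Let $\gamma_n$ be curves in a fixed compact set, of length at most $L$ for $e^{2u_n}g_0$. Their $g_0$-lengths are bounded, so a subsequence converges to a rectifiable curve $\gamma$. For each $m$, lower semicontinuity of length gives $\int_\gamma e^{\varphi_m}ds_0\leq L$. By monotone convergence, $\gamma$ has $h$-length at most $L$.

Apply this to curves from $y$, stopped when they first reach $h$-distance $R+1$. This proves the statement on balls, and the lower bound on the limit of the distances follows. On each compact set and for large $n$, the distances are also at most $e^{\eps_n}$ times that of $h$. This gives the upper bound and the uniformity. The proof on $\tilde X$ is identical.
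\end{proof}

Next we extend the metrics across $E$, with the exception of finitely many discs. Enumerate the disc components of $E$, of which there are at most countably many.

\begin{lemma}\label{lm:approx}
For each $n\geq2$ there is a finite family of disjoint closed round discs in the charts, called \emph{holes}, and a conformal metric $h_n=e^{2u_n}g_0$ on the complement $\Sigma_n\subset\partial M$ of their interiors, with the following properties.
\begin{enumerate}
\item The holes are the first $n$ disc components of $E$ (all of them if there are fewer) and, if $M$ is a ball, three auxiliary discs of diameter less than $1/n$ contained in $X\setminus Q_n$.
\item The double of $h_n$ is a smooth metric of curvature greater than $-1$ on the Schottky double of $\Sigma_n$.
\item On $Q_n$ we have $\varphi_n\leq u_n\leq u+\eps_n$, where $\eps_n\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
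Let $R=n^2$. By Lemmas \ref{lm:smooth} and \ref{lm:dist}, we can choose $m>n$ so large that the union $V$ of the open balls of radius $R$ about the points $o_S$, for the metric $e^{2v_m}g_0$, is relatively compact in the interior of $Q_m$. Let $s$ be the distance to the points $o_S$ for this metric. As in Yau's proof of the Schwarz lemma \cite{Yau}, consider on $V$ the function
$$ \chi=-\log(1-s^2/R^2)~. $$
By the Laplacian comparison theorem, in the sense of distributions,
$$ e^{-2v_m}\Delta\chi\leq\frac{2(R^2+s^2)}{(R^2-s^2)^2}+\frac{2s\coth s}{R^2-s^2}\leq\frac8R\,e^{2\chi}~. $$
Define $v=v_m+\chi+\frac12\log(1+9/R)$ on $V$, and $v=+\infty$ on $\partial M\setminus V$. Then $v$ is continuous with values in $(-\infty,\infty]$, and on $V$ it satisfies
\begin{equation}\label{eq:strict}
\Delta v\leq K_0+\kappa e^{2v}~,\qquad\kappa=\frac{R+8}{R+9}<1~.
\end{equation}
On $Q_n$ we have $s\leq e^{1/m}n$. So $Q_n\subset V$, and $\varphi_n<v\leq u+o(1)$ on $Q_n$.

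Choose the holes as in (1), with the auxiliary discs outside $\overline V$. Let $e^{2w}g_0$ be the restriction to $\Sigma_n$ of a smooth, symmetric, conformal metric on the Schottky double. After adding a large constant to $w$, we may assume that $w$ satisfies \eqref{eq:strict} and that $w>v$ on $Q_n$.

The function $\min(v,w)$ is continuous and equals $w$ near $\Sigma_n\setminus V$. By Kato's inequality it satisfies \eqref{eq:strict}. It therefore defines a continuous symmetric metric on the double, of curvature at least $-\kappa$ in the sense of distributions.

Write this metric with respect to a smooth symmetric conformal metric on the double, and apply the heat semigroup of the latter to the logarithm of the conformal factor. Symmetry is preserved. The right-hand side of \eqref{eq:strict} is continuous and $\kappa<1$, so for a short time the result satisfies (2) and (3).
\end{proof}

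\subsection{Convex sets with orthogonal faces}

\begin{lemma}\label{lm:faces}
For each $n$ there is a convex co-compact structure $N_n$ on the interior of $M$, with holonomy $\rho_n$, and a $\rho_n$-equivariant homeomorphism from $\tilde M$ onto a closed convex set $P_n\subset\HH^3$, such that:
\begin{enumerate}
\item it restricts to a smooth isometric embedding $\phi_n:(\tilde\Sigma_n,h_n)\to\partial P_n$;
\item it sends each lift of a hole onto a compact, strictly convex, totally geodesic disc, called a \emph{face}, which meets $\phi_n(\tilde\Sigma_n)$ orthogonally.
\end{enumerate}
For a face $F$, let $H_F$ be the closed half-space bounded by the plane of $F$, on the side opposite to $P_n$. The half-spaces $H_F$ are pairwise disjoint.
\end{lemma}

\begin{proof}
If there are no holes, apply Theorem \ref{thm:LS} to $M$. Otherwise let $W$ be the double of $M$ along the holes. It is obtained from two copies of $M$ by adding $1$-handles, so its interior admits a convex co-compact metric by the Klein--Maskit combination theorem. Its fundamental group is non-abelian; this is the purpose of the auxiliary holes.

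Apply Theorem \ref{thm:LS} to the double of $h_n$. The reflection of $\partial W$ extends to an isometry $\iota$ of $W$. This is an involution, because $\iota^2$ is the identity on $\partial W$.

The universal cover $\tilde W$ is a convex subset of $\HH^3$. The boundary $c$ of a hole is null-homotopic in $W$, so it lifts to a closed curve $\tilde c$. A lift of $\iota$ fixes $\tilde c$ pointwise and reverses orientation. It is therefore the reflection in a plane $\Pi$, which is orthogonal to $\partial\tilde W$ along $\tilde c$. The convex set $\Pi\cap\tilde W$ has $\tilde c$ as a boundary component, so it is the compact disc bounded by $\tilde c$. Since $\pi_1W$ is torsion-free, this disc projects homeomorphically onto a component of the fixed set of $\iota$.

The boundaries of the holes thus span disjoint totally geodesic discs. As $W$ is irreducible, this system of discs is isotopic, relative to its boundary, to the system along which we doubled. Cutting along it gives a hyperbolic metric with locally convex boundary on $M$. Its developing map is the required homeomorphism.

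Finally let $y\in H_F$, and let $y'$ be the point of $F$ nearest to $y$. The direction from $y'$ to $y$ is a non-negative combination of the outer normal to $P_n$ along $F$ and, if $y'\in\partial F$, of the outer normal to $\partial F$ within the plane of $F$. By orthogonality, the second vector is also an outer normal to $P_n$. Hence $y'$ is the point of $P_n$ nearest to $y$. The faces are disjoint, so the half-spaces are disjoint.
\end{proof}

Fix a lift $o$ of one of the points $o_S$. From now on we normalize by $\phi_n(o)=0$. The next lemma contains the two estimates needed at infinity. Compare (1) with the area estimate of \cite{LW}.

\begin{lemma}\label{lm:area}
For all $n$, all $\xi\in\Sph^2$ and all $t>0$:
\begin{enumerate}
\item the Euclidean area of $\phi_n(\tilde\Sigma_n)\cap B(\xi,t)$ is at most $At^2$;
\item $\sum_F\min(t,\diam F)^2\leq At^2$, where the sum is over the faces which meet $B(\xi,t)$.
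\end{enumerate}
In particular, the total Euclidean area of $\phi_n(\tilde\Sigma_n)$ and the sum of $(\diam F)^2$ over all faces are at most $A$.
\end{lemma}

\begin{proof}
In the hyperboloid model, let $x$ be the position vector of the surface, $\nu$ its outer unit normal and $k_1,k_2\geq0$ its principal curvatures. The hyperbolic Gauss map $x\mapsto[x+\nu]\in\Sph^2$ is injective by convexity. It pulls back the spherical area form to
$$ (1+k_1)(1+k_2)(x_0+\nu_0)^{-2}\,da\ \geq\ (2x_0)^{-2}\,da~. $$
Here $da$ is the hyperbolic area form, and $0<x_0+\nu_0\leq2x_0$ because $x\pm\nu$ are future null vectors. The Euclidean area form in the ball model is $(1+x_0)^{-2}da$. So the Euclidean area of a subset is at most four times the area of its Gauss image. By \eqref{eq:retr}, the Gauss image of the part in $B(\xi,t)$ lies in $B(\xi,At)$. This proves (1).

The round discs $\partial_\infty H_F$ have disjoint interiors. Since $0\notin H_F$, we have $\diam F\leq\diam\partial_\infty H_F$. If $F$ meets $B(\xi,t)$, then $\partial_\infty H_F$ meets $B(\xi,At)$ by \eqref{eq:retr}. The part of this disc in $B(\xi,2At)$ then has area at least a fixed multiple of $\min(t,\diam F)^2$. This proves (2). The last assertion is the case $t=2$.
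\end{proof}

\subsection{The limit surface}

\begin{lemma}\label{lm:limit}
After passing to a subsequence, $\rho_n$ converges to the holonomy $\rho$ of a convex co-compact structure $N$ on the interior of $M$, and $P_n$ converges to a convex set $P$ of dimension at least $2$. The maps $\phi_n$ converge locally uniformly on $\tilde X$ to a $\rho$-equivariant isometry $\phi$ onto a union of components of $\partial P$.
\end{lemma}

\begin{proof}
Suppose first that $\Gamma$ is non-abelian. Choose finitely many closed curves in $X$, of finite $h$-length, which fill $\partial M$. Their $h_n$-lengths are bounded. The nearest point retraction to the boundary of the convex core of $N_n$ does not increase lengths. So the induced metrics on these boundaries stay in a compact subset of $\cT_{\partial M}$. By \cite{BC}, so do the conformal structures at infinity. A subsequence of $N_n$ therefore converges to some $N$. Conjugate for the moment so that $\rho_n$ converges.

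For each component $S$ of $\partial M$, the kernel of $H_1(S;\mathbb Q)\to H_1(M;\mathbb Q)$ is isotropic. Since $S$ has genus at least $2$, the image of $\pi_1S$ in $\Gamma$ is not cyclic. Hence each $y\in\tilde X$ is joined in $\tilde X$ to $\gamma_1y$ and to $\gamma_2y$, for two non-commuting elements $\gamma_1,\gamma_2\in\Gamma$. The point $\phi_n(y)$ is then moved a bounded distance by $\rho_n(\gamma_1)$ and $\rho_n(\gamma_2)$. These converge to loxodromic isometries with no common fixed point, so $\phi_n(y)$ is bounded. In particular we can restore the normalization $\phi_n(o)=0$. If $\Gamma$ is trivial, $\phi_n(y)$ is bounded by Lemma \ref{lm:dist}.

Pass to a subsequence such that $P_n\to P$. Then $P\neq\HH^3$, because $0\in\partial P_n$. If $\dim P\leq1$, the area of $\partial P_n$ in each fixed hyperbolic ball would tend to $0$. This is impossible, since $u_n\geq\varphi_1$ near $o$. We conclude by applying Lemmas \ref{lm:dist} and \ref{lm:alex} to each component of $\tilde X$, noting that distinct components of $\tilde X$ lie in distinct components of $\partial\tilde M$.
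\end{proof}

Each component of $\partial P$ maps properly to $\HH^3$. So $\phi$ is proper on each component of $\tilde X$.

\subsection{The shape of the ends}

Fix a lift to $\partial\tilde M$ of one of the charts, and identify it with $\DD$. In this subsection $X$, $E$ and $\Sigma_n$ stand for their traces on $\DD$, and $\partial E=E\cap\overline X$.

The map $\phi_n:\Sigma_n\to\mathbb R^3$ is conformal, and we denote its Euclidean conformal factor by $\lambda_n$. For a hole $D$, let $\delta_n(D)$ be the diameter of the corresponding face. Lemma \ref{lm:area} gives
\begin{equation}\label{eq:energy}
\int_{\Sigma_n}\lambda_n^2+\sum_D\delta_n(D)^2\leq A~.
\end{equation}

\begin{proposition}\label{pr:equi}
For every $x\in\partial E$ and every small $\eps>0$, there is a neighbourhood $U$ of $x$ such that $\diam\phi_n(U\cap\Sigma_n)\leq A\eps$ for all large $n$.
\end{proposition}

\begin{proof}
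Let $E_x$ be the component of $E$ containing $x$, and let $c_t$ be the circle of centre $x$ and radius $t$. By properness, there is $r_1>0$ such that the closed disc bounded by $c_{2r_1}$ lies in $\DD$, and $|\phi|>1-\eps$ on its intersection with $X$.

Fix a large integer $L$. We choose $r_1>r_2>\dots>r_L$ so that the annuli
$$ R_k=\{r_k\leq|z-x|\leq2r_k\} $$
are disjoint, and no disc component of $E$ other than $E_x$ meets two of them. This can be done inductively. Only finitely many disc components have diameter at least $r_k/2$, and those different from $E_x$ are at positive distance from $x$. It is enough to take $2r_{k+1}$ smaller than these distances and than $r_k/2$. For large $n$, each auxiliary hole also meets at most one annulus.

By \eqref{eq:energy}, for each large $n$ there is $k$ such that
$$ \int_{R_k\cap\Sigma_n}\lambda_n^2+\sum_{D\neq E_x,\ D\cap R_k\neq\emptyset}\delta_n(D)^2\leq\frac AL~. $$
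For $t\in[r_k,2r_k]$ set
$$ \ell(t)=\int_{c_t\cap\Sigma_n}\lambda_n\,|dz|+\sum_{D\neq E_x,\ D\cap c_t\neq\emptyset}\delta_n(D)~. $$
For a hole $D\neq E_x$, let $w(D)$ be the length of the interval of those $t\in[r_k,2r_k]$ for which $c_t$ meets $D$. Since $D$ is round and does not contain $x$, the set $D\cap R_k$ contains a disc of diameter $w(D)$. Hence $\sum w(D)^2\leq12r_k^2$. The Cauchy--Schwarz inequality now gives
$$ \int_{r_k}^{2r_k}\ell(t)\,dt\leq\frac{Ar_k}{\sqrt L}~. $$
If $L$ was chosen large enough in terms of $\eps$, there is $t$ such that $\ell(t)\leq\eps$ and $c_t$ is tangent to no hole.

Complete $\phi_n(c_t\cap\Sigma_n)$ to a Jordan curve $\gamma\subset\partial P_n$ by adding a geodesic segment in the face of each hole crossed by $c_t$. If $E_x$ is one of these holes, remove its segment. What remains is connected and has diameter at most $\ell(t)$. The diameter of a geodesic segment in the ball model is the Euclidean distance between its endpoints. So $\diam\gamma\leq2\eps$.

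Since $X$ is connected and $x\in\overline X$, there is a path in $X\cap\{|z-x|\leq2r_1\}$ which meets every circle $c_t$ with $r_L\leq t\leq2r_1$. It does not depend on $n$, so $|\phi_n|>1-\eps$ on it for large $n$. Hence $\gamma\subset B(\xi,3\eps)$ for some $\xi\in\Sph^2$. It follows that $\gamma$ lies in an open half-space $H$ of diameter at most $A\eps$, with $0\notin H$. We include in $H$ its open ideal disc.

In the Klein model, $\partial P_n\cup\partial_\infty P_n$ is the boundary sphere of a compact convex body. Its part outside $H$ is its intersection with a closed affine half-space, so it is connected. This part contains $0$ and misses $\gamma$. On the other hand, $\gamma$ bounds in this sphere a disc consisting of $\phi_n(\Sigma_n\cap\{|z-x|<t\})$ and of faces or pieces of faces. That disc does not contain $0$, because $o$ is outside the chart. It is therefore contained in $H$. We can take $U=\{|z-x|<r_L\}$.
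\end{proof}

\begin{corollary}\label{cr:round}
The map $\phi$ extends continuously to $X\cup\partial E$, with $\phi(\partial E)\subset\Sph^2$. If $D$ is a disc component of $E$, then $\phi_n\to\phi$ uniformly on $\partial D$, and $\phi(\partial D)$ is a round circle or a point.
\end{corollary}

\begin{proof}
Letting $n\to\infty$ in Proposition \ref{pr:equi} gives $\diam\phi(U\cap X)\leq A\eps$. So $\phi$ extends continuously, and the new values lie in $\Sph^2$ by properness. Comparing with the values at a fixed point of $U\cap X$, we get $|\phi_n-\phi|\leq A\eps$ on $U\cap\partial D$ for large $n$. As $\partial D\subset\partial E$ is compact, the convergence is uniform on $\partial D$.

In the Klein model, the curves $\phi_n(\partial D)$ bound planar convex sets. So $\phi(\partial D)$ is the boundary, in some affine plane, of a compact convex set $F$. If $F$ is two-dimensional, its boundary is a Jordan curve in the intersection of this plane with $\Sph^2$, hence a round circle. Otherwise $F=\phi(\partial D)$ is a convex subset of $\Sph^2$, hence a point.
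\end{proof}

\subsection{Proofs of Theorems \ref{thm:planar}, \ref{thm:general} and \ref{thm:type}}

\begin{proof}[Proof of Theorems \ref{thm:planar} and \ref{thm:general}]
By Section \ref{ssc:circle}, we may assume that the triple is normalized. Let $N$, $P$ and $\phi$ be given by Lemma \ref{lm:limit}, and let $r$ be the retraction onto $P$.

The boundary of $P$ may have components outside $\phi(\tilde X)$, such as limits of faces. Let $\tilde C$ be the union of $P$ with the components of $\HH^3\setminus P$ which retract onto those. This set is invariant, closed, connected and locally convex, hence convex. Moreover
$$ \partial\tilde C=\phi(\tilde X)~,\qquad\Sph^2\setminus\partial_\infty\tilde C=\cO:=r^{-1}(\phi(\tilde X))~. $$
Let $C=\tilde C/\rho(\Gamma)$. The equivariant map $\phi$ induces an isometry from $X$ onto $\partial C$. It is homotopic to the inclusion because $M$ is aspherical. It remains to describe $\partial_\infty C$.

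The set $\partial_\infty P$ contains the limit set, so $\cO/\rho(\Gamma)$ is an open subset of $\partial_\infty N$. It is properly homotopy equivalent to $X$. It therefore has one component $O_S$ for each component $S$ of $\partial M$, with the genus and the ends of $X\cap S$.

If $M$ is a ball, $O_S$ is a domain in the sphere. Otherwise every component of $\partial_\infty N$ has positive genus, and the genera of the disjoint surfaces $O_S$ add up to the total genus of $\partial_\infty N$. So each component of $\partial_\infty N$ contains at least one $O_S$. By counting, it contains exactly one, which has full genus. In both cases, the complement of $O_S$ in its component of $\partial_\infty N$ lies in a topological disc.

The components of $\partial_\infty C$ therefore lift homeomorphically to $\Sph^2$. They correspond bijectively to the ends of the surfaces $O_S$, hence to the components of $E$. The boundary of each is the accumulation set of the corresponding end.

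Let $E_0$ be a component of $E$, viewed in a lifted chart, and let $E_0'$ be the corresponding lift of a component of $\partial_\infty C$. By \eqref{eq:retr}, the lifted end of $O_S$ and its image under $r$ have the same accumulation set. Thus
\begin{equation}\label{eq:ends}
\partial E_0'=\phi(\partial E_0)~.
\end{equation}
By Corollary \ref{cr:round}, this is a point or a round circle. In the second case, the connected surface $O_S$ lies on one side of the projected circle. So $E_0'$ is a point or a closed round disc.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:type}]
Here the triple is normalized from the outset, so Theorem \ref{thm:koebe} is not used. By Corollary \ref{cr:round} and \eqref{eq:ends}, we only have to show that $\phi(\partial D)$ is not a point when $D$ is a disc component of $E$. Suppose that $\phi(\partial D)=\{\xi\}$.

Choose a small closed disc $Z\subset X\cap\DD$, and a family of parallel segments in $\DD$, of total width $w>0$, joining $\partial D$ to $Z$ outside the interior of $D$. Let $\eta>0$. Choose a finite set $\mathcal F$ of disc components different from $D$, such that the squared diameters of the disc components outside $\mathcal F\cup\{D\}$ add up to less than $\eta$. For large $n$ this remains true with the auxiliary holes included.

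By \eqref{eq:ends}, $\xi\notin\phi(\partial D')$ for $D'\in\mathcal F$. So there is $t_0>0$ such that, for large $n$, the ball $B(\xi,t_0)$ misses $\phi_n(Z)$ and the faces of the discs in $\mathcal F$. Fix an integer $L$. For $1\leq k\leq L$, set $t_k=4^{-k}t_0$ and
$$ T_k=\{y\ :\ t_k\leq|y-\xi|\leq2t_k\}~. $$
Take $n$ so large that $\phi_n(\partial D)\subset B(\xi,t_L)$. The shells $T_k$ are disjoint, so for some $k$ the set $\phi_n^{-1}(T_k)\cap\DD$ has area at most $\pi/L$.

The image of each of our segments $\sigma$, completed through the faces, crosses $T_k$. Hence
$$ t_k\leq\int_{\sigma\cap\phi_n^{-1}(T_k)}\lambda_n\,|dz|+\sum_{D'}\min(t_k,\delta_n(D'))~, $$
where the sum is over the holes $D'\neq D$ which meet $\sigma$ and whose faces meet $T_k$. None of these holes is in $\mathcal F$, and each is met by a family of segments of width at most $\diam D'$. We integrate over the segments, and apply the Cauchy--Schwarz inequality and Lemma \ref{lm:area}. This gives
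$$ w\,t_k\leq A\,t_k\big(L^{-1/2}+\eta^{1/2}\big)~. $$
Since $w$ does not depend on $\eta$ or $L$, this is a contradiction.
\end{proof}

\section{Applications}\label{sc:appl}

\subsection{Prescribing a conformal structure at infinity}

The first statement below is the quasifuchsian counterpart of the existence part of the theorem of \cite{CS}, with the lower conformal structure in place of the left metric. It applies to every complete surface of curvature $K\geq-1$ which is orientable and has finite genus at least $2$.

\begin{proposition}\label{pr:qf}
Let $S$ be a closed oriented surface of genus at least $2$. Let $X\subset S$ be a connected open set whose complement lies in the interior of a closed disc, let $h$ be a complete metric of curvature $K\geq-1$ on $X$, and let $h_0\in\cT_S$.

There is a quasifuchsian manifold with lower conformal structure $h_0$, and a convex subset $C$ containing its lower end, such that $\partial C$ is isometric to $(X,h)$ by a map homotopic to the inclusion, and the upper ideal boundary of $C$ is of circle type. Instead of prescribing $h_0$, one can require the manifold to be Fuchsian.
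\end{proposition}

\begin{proof}
Take $M=S\times[0,1]$, with $X$ in the upper boundary, and construct $h_n$ there as in Lemma \ref{lm:approx}. Represent the points $m\in\cT_S$ by hyperbolic metrics depending continuously on $m$. On the lower boundary put the metric $2m$, of curvature $-1/2$. Lemma \ref{lm:faces} gives a quasifuchsian manifold, whose lower conformal structure we call $\Psi_n(m)$. The map $\Psi_n:\cT_S\to\cT_S$ is continuous by Theorem \ref{thm:LS}.

Retracting to the convex core and using \cite{BC}, we find that
\begin{equation}\label{eq:length}
\ell_{\Psi_n(m)}(\gamma)\leq A\,\ell_m(\gamma)
\end{equation}
for every closed curve $\gamma$, where $\ell$ denotes hyperbolic length. Length functions are convex along Weil--Petersson geodesics \cite{Wol}. So the same bound holds along the geodesic from $m$ to $\Psi_n(m)$.

As $m'$ ranges over a compact subset of $\cT_S$, the metrics $m$ with $\ell_{m'}\leq A\ell_m$ stay in a compact set \cite{PT}. The geodesic homotopy from the identity to $\Psi_n$ is therefore proper. So $\Psi_n$ has degree one and is onto.

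Choose $m_n$ with $\Psi_n(m_n)=h_0$. By \eqref{eq:length}, a subsequence converges. The lower boundary has no ends and its metrics $2m_n$ converge smoothly, so Lemma \ref{lm:limit} and the rest of Section \ref{sc:proof} apply unchanged. The limit manifold has lower conformal structure $h_0$. Adding the lower end to the convex subset obtained proves the first statement.

For the second, use the same holes and the same metric $h_n$ on both boundary components. By Theorem \ref{thm:LS}, the map exchanging the two components extends to an isometry of the double $W$, hence of $M$. This isometry reverses orientation and is homotopic to the identity. One of its lifts commutes with $\rho_n(\Gamma)$, so it fixes the limit set pointwise, and the limit set is a round circle. Thus every $\rho_n$ is Fuchsian, and so is the limit.
\end{proof}

\subsection{Failure of uniqueness}

Gehring and Martio \cite{GM} constructed a domain $X_0\subset\Sph^2$ with totally disconnected complement, which is conformally equivalent to a circle domain having a disc among its complementary components.

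\begin{proposition}
Every complete conformal metric of curvature $K\geq-1$ on $X_0$, for instance its Poincar\'e metric, is induced on the boundaries of two non-congruent convex subsets of $\HH^3$ of circle type.
\end{proposition}

\begin{proof}
Apply Theorem \ref{thm:type} to each of the two circle domains. The first convex set has totally disconnected ideal boundary, while the ideal boundary of the second contains a disc.
\end{proof}

\end{document}
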